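\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\okhat}{\widehat{\mathcal O}_K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ee}{\mathbf e}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{On arithmetic models of Bost-Connes systems at positive temperature and explicit generators}
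\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yalkinoglu proved that the Bost-Connes system of any number field $K$ has an arithmetic subalgebra, on which the equilibrium states at temperature zero realize the class field theory of $K$. We strengthen this theorem in two ways. Part 1 removes the restriction to temperature zero. A set of inverse temperatures admits a common arithmetic subalgebra if and only if it is a countable subset of $(1,\infty]$, and one can then take a conjugate of Yalkinoglu's endomotive by a unitary close to $1$. An arithmetic subalgebra graded by the time evolution exists precisely for the subsets of $\{2,3,\dots,\infty\}$. Part 2 gives closed formulas, valid for every $K$, for a spanning set of the endomotive and for an arithmetic subalgebra at each integral inverse temperature $k\geq 2$.
\end{abstract}

\maketitle

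\section*{Introduction}
\noindent
Our aim is to determine the temperatures at which the Bost-Connes system of a number field has an arithmetic model, and to write down generators for such models.

Let $K\subset\C$ be a number field and $G=\Gal(K^{ab}/K)$. The \textbf{BC-system} $\mathcal A_K=(A_K,\sigma_t)$ (cf., section \ref{bc}) is due to Bost and Connes \cite{BC} for $K=\Q$ and to Ha and Paugam \cite{HP} in general. By these papers and the work of Laca, Larsen and Neshveyev \cite{LLN}, the following is known.
\begin{itemize}
\item[(i)] The system has partition function $\zeta_K$.
\item[(ii)] It carries an action of $G$ by symmetries.
\item[(iii)] It has exactly one $KMS_\beta$-state if $0<\beta\leq1$.
\item[(iv)] Its extremal $KMS_\beta$-states form a single free $G$-orbit if $1<\beta\leq\infty$.
\end{itemize}
Let us call a $K$-subalgebra $\mathcal B\subset A_K$ \textbf{arithmetic at $\beta$} if it has three further properties.
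\begin{itemize}
\item[(v)] The values of each extremal $KMS_\beta$-state $\varrho$ on $\mathcal B$ lie in $K^{ab}$ and generate it over $K$.
\item[(vi)] The pull-back of such a state by $\nu\in G$ satisfies ${}^\nu\!\varrho(a)=\nu^{-1}(\varrho(a))$ for $a\in\mathcal B$.
\item[(vii)] The complex span of $\mathcal B$ is dense in $A_K$.
\end{itemize}
For $\beta=\infty$ this is the usual notion of an arithmetic subalgebra. Such subalgebras were found in \cite{BC} for $\Q$, by Connes, Marcolli and Ramachandran \cite{CMR} for imaginary quadratic fields, and by Yalkinoglu \cite{Y} for all number fields. His subalgebra is an algebraic endomotive
\[ \mathcal E_K=E_K\rtimes I_K , \]
which Neshveyev described by Galois descent in the appendix to \cite{Y}. It has since been related to Witt vectors \cite{BdS,U3} and given integral and $p$-adic versions \cite{Y2}.

The symmetry is broken on the whole range $1<\beta\leq\infty$, but in these works (v) and (vi) concern only its endpoint. We know of no result at finite $\beta$, even for $K=\Q$. The endomotive itself does not answer the question: it is not arithmetic at any non-integral $\beta<\infty$, and for totally real $K$ it is not arithmetic at any $\beta<\infty$ (proposition \ref{fails}). Our first main result settles the existence problem completely.

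\begin{theorem}\label{ThmA}
Let $K$ be a number field and $\Sigma\subset(0,\infty]$. There is a subalgebra of $A_K$ which is arithmetic at every $\beta\in\Sigma$ if and only if $\Sigma$ is a countable subset of $(1,\infty]$. In this case there are $G$-invariant unitaries $u\in A_K$, arbitrarily close to $1$ and fixing all $KMS_\infty$-states, such that $u\mathcal E_Ku^*$ is arithmetic at every $\beta\in\Sigma\cup\{\infty\}$. For these $\beta$, each extremal $KMS_\beta$-state maps $u\mathcal E_Ku^*$ onto $K^{ab}$.
\end{theorem}

\noindent
The theorem of \cite{Y} is the case $\Sigma=\{\infty\}$, $u=1$. One may equally keep $\mathcal E_K$ in place and perturb the Hamiltonian by a $G$-invariant element of arbitrarily small norm (remark \ref{perturb}). In this way (v) and (vi) can be achieved, for instance, at all rational $\beta>1$ at once.

The grading by the time evolution may be lost in theorem \ref{ThmA}. Call $\mathcal B$ \textbf{homogeneous} if its complex span is spanned by eigenvectors of $(\sigma_t)$, as is the case for $\mathcal E_K$. Our second result says exactly when this property can be kept.

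\begin{theorem}\label{ThmB}
There is a homogeneous subalgebra of $A_K$ which is arithmetic at every $\beta\in\Sigma$ if and only if $\Sigma\subset\{2,3,\dots,\infty\}$. A single algebra, generated by the canonical isometries $U_\fa$, their adjoints and a $K$-algebra of continuous functions, works for all these $\beta$.
\end{theorem}

\noindent
The second part of the paper is about generators. The construction in \cite{Y} takes the ray class fields of $K$ as given. Explicit generators of the arithmetic subalgebra are available for $\Q$ and for imaginary quadratic fields \cite{BC,CMR,U3}, and Siegel modular functions give a part of it if $K$ contains a CM field \cite{Y1,U4}. We give one formula for all $K$.

Put $\ee(t)=e^{2\pi it}$ and $\Lambda_n=\frac1n\Z/\Z$, and let $\{r\}\in[0,1)$ denote the fractional part. For $r=a/d\in\Q/\Z$ in lowest terms put $z_r=\ee(a'/d)$, where $aa'\equiv1\bmod d$. Let $n\geq1$ and $P\in\OO_K[T]$ be such that $\Delta=\prod_{z^n=1}P(z)\neq0$. For $t\in\Lambda_n$ set
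\begin{equation}\label{eta}
\eta_{n,P}(t)=\sum_{j=1}^{n}\exp\Big(2\pi i\,jt+\sum_{r\in\Lambda_n}\{jr\}\log P(z_r)\Big),
\end{equation}
using the principal logarithm. For a prime $\fp\nmid n\Delta$ of norm $q$ consider the congruence
\begin{equation}\label{symbol}
\ee(q\,\psi(\fp))\equiv\prod_{l=1}^{n-1}P(z_{l/n})^{\lfloor ql/n\rfloor}\pmod{\fp\OO_{K(\mu_n)}} .
\end{equation}

\begin{theorem}\label{ThmC}
The congruence \eqref{symbol} has a unique solution $\psi(\fp)\in\Lambda_n$, and it defines a strict ray class character modulo $n^3\Delta$. Let $\psi$ also denote the associated primitive character. The function on ideals
\[
\vartheta_{n,P,t}(\fa)=\begin{cases}\eta_{n,P}(t+\psi(\fa))&\text{if $\fa$ is prime to the conductor of $\psi$,}\\0&\text{otherwise}\end{cases}
\]
belongs to $E_K$, and the elements $U_\fa\vartheta_{n,P,t}U_\fb^*$ span $\mathcal E_K$ over $K$. The ground state values $\eta_{n,P}(t)$ for which the conductor of $\psi$ divides $\ff$ span the strict ray class field $K_\ff$ over $K$.
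\end{theorem}

\noindent
The radicals in \eqref{eta} are classical. They go back to Kronecker's formula for the roots of a cyclic equation (see \cite{Ed}), and they underlie Saltman's generic cyclic extensions \cite{Sa} and McCulloh's Stickelberger map \cite{Mc}. Our contribution is to obtain the whole endomotive from them, including the characters of $2$-power order, for which generic extensions need not exist. We do not claim a solution of Hilbert's twelfth problem, since no preferred $P$ is attached to a conductor. For progress on that problem see \cite{DK,RW,Y3}; the last of these papers also relies on Kummer theory.

The algebras in theorems \ref{ThmA} and \ref{ThmB} are obtained by successive approximation. At a single integral $\beta$ everything can be written down.

\begin{theorem}\label{ThmD}
Let $k\geq2$ be an integer. The product \eqref{S} defines a $G$-invariant invertible element $S\in A_K$ such that $S\mathcal E_KS^{-1}$ is arithmetic at $k$. The extremal $KMS_k$-state indexed by $g\in G$ takes the value $g(\eta_{n,P}(t))$ on $S\vartheta_{n,P,t}S^{-1}$.
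\end{theorem}

\tableofcontents

\part{Positive temperature}
\noindent
Galois descent reduces our problem to making countably many real numbers rational simultaneously. We first explain this reduction, then prove a general lemma which produces such rational values, and apply it twice.

\subsection*{Notations and Conventions}
All algebraic extensions of $K$ lie in $\C$. We write $I_K$ for the monoid of non-zero integral ideals, $N$ for the absolute norm, $\okhat$ for the finite integral adeles and $\okhat^\natural$ for the finite ideles among them, so that $I_K=\okhat^\natural/\okhat^\times$. The Artin map $[\cdot]$ sends uniformizers to inverses of arithmetic Frobenius elements. With this normalization prime ideals act on $E_K$ as Frobenius lifts. Characters are continuous, and a conductor always means its finite part. We identify a character of $G$ with the corresponding primitive ray class character, extended by zero to $I_K$.

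\section{BC-systems}\label{bc}
\noindent
Let $Y=\okhat\times_{\okhat^\times}G$ be the quotient of $\okhat\times G$ by the action $s(\rho,\alpha)=(\rho s,[s]^{-1}\alpha)$ of $\okhat^\times$. The same formula for $s\in\okhat^\natural$ gives an action of $I_K$ on $Y$, and $G$ acts on the second coordinate. With $\omega=[1,1]$, the points $\fa g\omega$ for $(\fa,g)\in I_K\times G$ are pairwise distinct.

The algebra $A_K=C(Y)\rtimes I_K$ is generated by $C(Y)$ and isometries $U_\fa$, which satisfy
\[
U_\fa U_\fb=U_{\fa\fb},\qquad fU_\fa=U_\fa f(\fa\,\cdot),\qquad U_\fa fU_\fa^*=\rho_\fa(f),
\]
and $U_\fa^*U_\fb=U_\fb U_\fa^*$ for coprime $\fa,\fb$. Here $\rho_\fa(f)$ equals $f(\fa^{-1}\cdot)$ on $\fa Y$ and vanishes elsewhere. The time evolution fixes $C(Y)$, and $\sigma_t(U_\fa)=N(\fa)^{it}U_\fa$. For $g\in G$ let $\tau_g$ be the automorphism which fixes the $U_\fa$ and sends $f$ to $f(g\,\cdot)$. As in \cite{Y}, the pull-back in (vi) is ${}^\nu\!\varrho=\varrho\circ\tau_\nu^{-1}$.

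By the appendix to \cite{Y}, $E_K$ is the algebra of locally constant $G$-equivariant functions $Y\to K^{ab}$. The endomotive $\mathcal E_K$ is spanned by the $U_\fa fU_\fb^*$ with $f\in E_K$.

\subsection{Classification at $\beta>1$}
Let $\pi$ be the representation on $\ell^2(I_K)$ given by $\pi(f)\epsilon_\fc=f(\fc\omega)\epsilon_\fc$ and $\pi(U_\fa)\epsilon_\fc=\epsilon_{\fa\fc}$. Put
\[
W_\beta\,\epsilon_\fc=\zeta_K(\beta)^{-1}N(\fc)^{-\beta}\epsilon_\fc,\qquad \varphi_\beta(a)=\Tr(W_\beta\,\pi(a)),
\]
where $W_\infty$ is the projection onto $\C\epsilon_1$. By \cite[Theorem 2.1]{LLN}, the extremal $KMS_\beta$-states for $1<\beta\leq\infty$ are the states $\varphi_\beta\circ\tau_g$, $g\in G$. Thus (vi) reads
\begin{equation}\label{intertwine}
\varphi_\beta(\tau_g(a))=g(\varphi_\beta(a))\qquad(a\in\mathcal B,\ g\in G).
\end{equation}

\subsection{Locally constant functions}
Let $\chi$ be a character of $G$ of conductor $\ff$. If $\rho$ is a unit at all $\fp\mid\ff$, put $f_\chi[\rho,\alpha]=\chi(\alpha)\prod_{\fp\mid\ff}\chi([\rho_\fp])$, and otherwise put $f_\chi[\rho,\alpha]=0$ (cf., the proof of \cite[Theorem 2.1]{LLN}). This is a locally constant function on $Y$ with
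\begin{equation}\label{fchi}
\tau_g(f_\chi)=\chi(g)f_\chi,\qquad f_\chi(\fa\omega)=\chi(\fa),\qquad \varphi_\beta(f_\chi)=L(\beta,\chi)/\zeta_K(\beta)\neq0 ,
\end{equation}
the last quotient being $1$ for $\beta=\infty$. Let $\mathcal H$ be the complex span of the $U_\fa fU_\fb^*$ with $f$ locally constant, and let $\mathcal H_\Q$ be the rational span of those for which $f$ is also $\Q$-valued. Both are $*$-algebras, and $\mathcal H_\Q$ is countable.

\begin{lemma}\label{basic}
1) The functions $\rho_\fa(f_\chi)$ span the locally constant functions on $Y$.\\
2) Every non-empty open subset of $Y$ contains $\fc\omega$ for infinitely many $\fc\in I_K$.\\
3) We have $\mathcal H=\mathcal H_\Q\otimes_\Q\C$, and $\pi(b)$ is not compact for $0\neq b\in\mathcal H$.
\end{lemma}
\begin{proof}
1) A locally constant function is a finite sum of eigenfunctions for $G$. These have the form $\chi(\alpha)\phi(\rho)$, with $\phi(\rho s)=\chi([s])\phi(\rho)$ for $s\in\okhat^\times$. Such a $\phi$ is a linear combination of products of local functions with the same property. If $\chi$ is unramified at $\fp$, the local functions are spanned by the indicator functions of the sets $\fp^i\OO_\fp$. If it is ramified, they vanish near $0$ and are spanned by the dilates of $\chi([\cdot])1_{\OO_\fp^\times}$. The resulting products give scalar multiples of the $\rho_\fa(f_\chi)$.

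2) By Chebotarev's theorem each $g\omega$ is a limit of points $\fp_n\omega$ with distinct primes $\fp_n$. Hence $\fa g\omega=\lim\fa\fp_n\omega$. The points $\fa g\omega$ are dense, since $\okhat^\natural$ is dense in $\okhat$.

3) Every $b\in\mathcal H$ is a finite sum $\sum U_\fa f_{\fa,\fb}U_\fb^*$ over coprime pairs, and
$\langle\pi(b)\epsilon_{\fb\fc},\epsilon_{\fa\fc}\rangle=f_{\fa,\fb}(\fc\omega)$.
By 2) the $f_{\fa,\fb}$ are determined by $b$, which gives the first claim. If one of them is non-zero, it takes the same non-zero value at infinitely many $\fc\omega$, which gives the second.
\end{proof}

\noindent
By 2) we may regard continuous functions on $Y$ as functions of $\fa\in I_K$, as we did in theorem \ref{ThmC}.

\section{Galois descent}
\noindent
The following is a variant of Neshveyev's construction in \cite{Y}. Let $\mathcal R\subset A_K$ be a $G$-stable $\Q$-subalgebra with dense complex span, all of whose elements have open stabilizers. Let $g\in G$ act on $K^{ab}\otimes_\Q\mathcal R$ by $g\otimes\tau_g^{-1}$, and denote by $\mathcal R^\natural$ the image in $A_K$ of the $K$-algebra of invariants. By Galois descent the invariants are a $K$-form of $K^{ab}\otimes_\Q\mathcal R$. For example, $\mathcal H_\Q^\natural=\mathcal E_K$, and so $\mathcal E_K\otimes_K\C=\mathcal H$.

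\begin{proposition}\label{descent}
If $1<\beta\leq\infty$ and $\varphi_\beta(\mathcal R)\subset\Q$, then $\mathcal R^\natural$ is arithmetic at $\beta$, and every extremal $KMS_\beta$-state maps it onto $K^{ab}$.
\end{proposition}
\begin{proof}
The algebras $\mathcal R$ and $\mathcal R^\natural$ have the same complex span, which gives (vii). An invariant tensor $\sum c_i\otimes r_i$ satisfies $\sum c_i\otimes\tau_g(r_i)=\sum g(c_i)\otimes r_i$. Applying $\varphi_\beta$ we obtain \eqref{intertwine}.

It remains to show that the $K$-subspace $V=\varphi_\beta(\mathcal R^\natural)$ of $K^{ab}$ is all of $K^{ab}$. Identify $K^{ab}\otimes_K\C$ with the locally constant functions on $G$ by $v\otimes z\mapsto(g\mapsto z\,g(v))$. By \eqref{intertwine}, $V\otimes_K\C$ consists of the functions $g\mapsto\varphi_\beta(\tau_g(a))$ with $a\in\C\mathcal R$, so it is translation invariant. The Fourier coefficient of this function at a character $\chi$ depends continuously on $a\in A_K$, and it is non-zero for $a=f_\chi$ by \eqref{fchi}. Hence it is non-zero for some $a\in\C\mathcal R$. Therefore $V\otimes_K\C$ contains all characters, and $V=K^{ab}$.
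\end{proof}

\section{Rational values of countably many functions}
\noindent
Call a smooth real function on a real Banach manifold \textbf{non-degenerate} if its set of critical points contains no non-empty submanifold of finite codimension. The approximation below is in the spirit of St\"ackel's construction of transcendental functions with rational values \cite{St}.

\begin{lemma}\label{rational}
Let $F_1,F_2,\dots$ be smooth real functions on a real Banach manifold. Suppose that every finite real linear combination of them, with coefficients not all zero, is non-degenerate. Then the points at which all $F_j$ are rational are dense.
\end{lemma}
\begin{proof}
We work in a chart around a given point $x_0$ and fix a small $\varepsilon>0$. We construct points $x_m$ and rational numbers $q_m$ such that $\|x_m-x_{m-1}\|<2^{-m}\varepsilon$, $F_j(x_m)=q_j$ for $j\leq m$, and $dF_1,\dots,dF_m$ are linearly independent at $x_m$. The limit of the $x_m$ is then the desired point.

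Given $x_m$, take a ball around it of radius less than $2^{-m-1}\varepsilon$ on which these differentials remain independent. In this ball the equations $F_j=q_j$, $j\leq m$, define a submanifold $M$ of codimension $m$. Suppose that $F_{m+1}|_M$ has zero differential everywhere. Then at each $x\in M$ we have
\[ dF_{m+1}=\sum_{j\leq m}c_j(x)\,dF_j , \]
with a smooth map $c:M\to\R^m$. Near a point where the rank of $dc$ is maximal this rank is constant, so $c$ has a constant value $(c_j)$ on some submanifold of finite codimension. This submanifold consists of critical points of $F_{m+1}-\sum c_jF_j$, contrary to the hypothesis. Hence $F_{m+1}|_M$ is a submersion on a non-empty open subset of $M$. We take for $x_{m+1}$ a point of this subset at which $F_{m+1}$ is rational.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}

\subsection{Step One}
We show that the condition on $\Sigma$ is necessary. For $\beta\leq1$ the unique $KMS_\beta$-state is $G$-invariant. Then (vi) forces its values into $K$, and (v) fails.

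Suppose next that $\mathcal B$ is arithmetic at uncountably many $\beta>1$. For $a\in\mathcal B$ the function $\beta\mapsto\varphi_\beta(a)$ is holomorphic for $\mathrm{Re}\,\beta>1$. Since $K^{ab}$ is countable, it takes some value uncountably often, and so it is constant. By (vii) the state $\varphi_\beta$ does not depend on $\beta$. This contradicts $\varphi_\beta(U_\fa U_\fa^*)=N(\fa)^{-\beta}$.

\subsection{Step Two}
We introduce the manifold in which $u$ will be found. Put $p=1-W_\infty$, and let $\delta$ be the generator of $(\sigma_t)$. Vectors and operators are called real if they are real in the basis $(\epsilon_\fc)$. Let $\mathcal T$ be the set of $G$-invariant elements $x$ in the domain of $\delta$ such that $\pi(x)$ is real and $\pi(x)=p\pi(x)p$. With the norm $\|x\|+\|\delta(x)\|$ this is a real Banach $*$-algebra. The unitaries in $1+\mathcal T$ form a Banach-Lie group $\mathcal U$. Its Lie algebra $\mathfrak u$ consists of the skew-adjoint elements of $\mathcal T$, and $y\mapsto e^yu$ is a chart at $u$.

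For $\fa,\fb\neq(1)$ the elements $U_\fa\prod_{N(\fp)\leq n}(1-U_\fp U_\fp^*)\,U_\fb^*$ lie in $\mathcal T$. As $n\to\infty$ their images under $\pi$ converge strongly to the matrix unit indexed by $(\fa,\fb)$. Consequently
\begin{equation}\label{dense}
\pi(\mathfrak u)\text{ is ultraweakly dense in the space of real skew-adjoint operators }y=pyp .
\end{equation}

\begin{proposition}\label{key}
Let $\beta_1,\dots,\beta_s\in(1,\infty)$ be distinct, let $b_1,\dots,b_s\in\mathcal H_\Q\otimes\R$ be self-adjoint, and suppose that $b_1$ is not a scalar. Then $F(u)=\sum_i\varphi_{\beta_i}(ub_iu^*)$ is non-degenerate on $\mathcal U$.
\end{proposition}
\begin{proof}
Write $W_i=W_{\beta_i}$ and $B_i=\pi(ub_iu^*)$. For $y\in\mathfrak u$ we have
\[ dF_u(y)=\Tr\big(\pi(y)\,C(u)\big),\qquad C(u)=p\sum_i[B_i,W_i]\,p . \]
The operator $C(u)$ is real, skew-adjoint and of trace class. By \eqref{dense} it vanishes if $u$ is a critical point.

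Suppose that a submanifold of finite codimension consists of critical points, and fix a point $u$ on it. The derivative of $C$ at $u$ is $L\circ\pi$, where
\[ L(y)=p\sum_i\big[[y,B_i],W_i\big]\,p . \]
It vanishes on the tangent space of the submanifold, so $Z=L(\pi(\mathfrak u))$ has finite dimension. The map $L$ is ultraweakly continuous. By \eqref{dense} it therefore sends every real skew-adjoint operator $y=pyp$ into $Z$.

Choose a real vector $\xi=p\xi$ whose coordinates at all $\fc\neq(1)$ are non-zero. The vectors $W_i\xi$ are linearly independent, so there is a real vector $v=pv$ with $\langle W_iv,\xi\rangle=\delta_{i,1}$. Put $\lambda=\sum_i\langle B_iW_iv,\xi\rangle$. Let $w_n=pw_n$ be any weakly null sequence of real vectors, and put
\[ y_n=\langle\,\cdot\,,w_n\rangle\xi-\langle\,\cdot\,,\xi\rangle w_n . \]
Then $L(y_n)\to0$ weakly, and hence in norm, because $L(y_n)\in Z$.

On the other hand, $W_i[y_n,B_i]v\to0$ in norm, since $W_i$ is compact. For every fixed vector $v'$ we also have $y_nv'=-\langle v',\xi\rangle w_n+o(1)$. Thus
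\[
L(y_n)v=p\sum_i\big(y_nB_iW_iv-B_iy_nW_iv\big)+o(1)=p(B_1-\lambda)w_n+o(1).
\]
So $p(B_1-\lambda)p$ sends weakly null sequences to null sequences, i.e., it is compact. As $1-p$ has rank one, $B_1-\lambda$ is compact, and so is $\pi(b_1-\lambda)$. Lemma \ref{basic} gives $b_1=\lambda$, a contradiction.
\end{proof}

\subsection{Step Three}
Let $\Sigma\subset(1,\infty]$ be countable. Choose a $\Q$-basis $1,a_1,a_2,\dots$ of the self-adjoint part of $\mathcal H_\Q$. It is linearly independent over $\R$ by lemma \ref{basic}. By proposition \ref{key}, lemma \ref{rational} applies to the functions
\[ u\longmapsto\varphi_\beta(ua_ju^*)\qquad(\beta\in\Sigma\setminus\{\infty\},\ j\geq1). \]
We obtain $u\in\mathcal U$, as close to $1$ as we wish, at which they are all rational.

For skew-adjoint $a\in\mathcal H_\Q$ the real operator $\pi(uau^*)$ has zero diagonal, so $\varphi_\beta(uau^*)=0$. Moreover $u$ is $G$-invariant and $\pi(u)\epsilon_1=\epsilon_1$, so $u$ fixes all $KMS_\infty$-states. Altogether $\varphi_\beta$ is rational on $\mathcal R=u\mathcal H_\Q u^*$ for every $\beta\in\Sigma\cup\{\infty\}$. Since $\mathcal R^\natural=u\mathcal E_Ku^*$, proposition \ref{descent} completes the proof. \qed

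\begin{remark}\label{perturb}
The element $h=-iu^*\delta(u)$ is self-adjoint, $G$-invariant and of arbitrarily small norm. The time evolution generated by $\delta+i[h,\cdot\,]$ is $\mathrm{Ad}(u^*)\circ\sigma_t\circ\mathrm{Ad}(u)$. It has properties (i)--(iv), and for it $\mathcal E_K$ itself is arithmetic at every $\beta\in\Sigma\cup\{\infty\}$.
\end{remark}

\section{Proof of Theorem \ref{ThmB}}

\subsection{Step One}
Let $\mathcal B$ be homogeneous and arithmetic at some $\beta<\infty$. We know that $\beta>1$, and we show that $\beta$ is an integer.

Let $\ell$ be a rational prime which splits completely in $K$, and let $\fp\mid\ell$. By (vii) there is an eigenvector $a\in\C\mathcal B$ with $\varphi_\beta(aU_\fp^*)\neq0$. As $\varphi_\beta$ is $\sigma$-invariant, $\sigma_t(a)=\ell^{it}a$. The KMS condition gives
\[ \varphi_\beta(ab)=\ell^{-\beta}\varphi_\beta(ba)\qquad(b\in A_K). \]
Write $a=\sum c_ia_i$ with $c_i\in\C$ and $a_i\in\mathcal B$. Let $\theta\in\mathrm{Aut}(\C/K)$ restrict to $g\in G$, and put $a'=\sum\theta(c_i)a_i$ and $\varphi'=\varphi_\beta\circ\tau_g$. For $b\in\mathcal B$, \eqref{intertwine} gives $\theta(\varphi_\beta(ab))=\varphi'(a'b)$, and likewise for the product in the other order. Hence
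\[ \varphi'(a'b)=\theta(\ell^{-\beta})\,\varphi'(ba') . \]
By density this holds for all $b\in A_K$, and the left side is not identically zero. So $\varphi'(a'a'^*)>0$ by the Cauchy-Schwarz inequality, and taking $b=a'^*$ we find $\theta(\ell^{-\beta})>0$. Since $\theta$ is arbitrary, $\ell^\beta$ is algebraic and all its conjugates over $K$ are positive.

By the six exponentials theorem \cite[Ch.~II, \S1]{La}, a real number $\beta$ is rational if $\ell^\beta$ is algebraic for three different primes $\ell$. Write $\beta=k/m$ in lowest terms. The polynomial $T^m-\ell^k$ is irreducible over $K$, as the valuation at $\fp$ shows. All its roots are therefore positive, and $m=1$.

\subsection{Step Two}
For the converse we deform the locally constant functions. Let $V_1,V_2,\dots$ be the clopen subsets of $Y$, and let $G_i\subset G$ be the (open) stabilizer of $V_i$. Let $X$ be the real Banach space of bounded sequences $x=(x_i)$ with $x_i\in C(Y/G_i,\R)$. For $x\in X$ let $C_x$ be the unital $\Q$-algebra generated by the functions $x_i(\fa g\,\cdot)$, and let $\mathcal R_x$ be the sum of the spaces $U_\fa C_xU_\fb^*$.

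By the relations of section \ref{bc}, $\mathcal R_x$ is a $G$-stable algebra with open stabilizers. If $\|x-(1_{V_i})_i\|<1/2$, then $C_x$ separates points, so the complex span of $\mathcal R_x$ is dense. The algebra $\mathcal R_x^\natural$ is then homogeneous, and it is the sum of the spaces $U_\fa C_x^\natural U_\fb^*$, where $C_x^\natural\subset C(Y)$ is defined by the same descent. For $k\in\{2,3,\dots,\infty\}$ we have
\[ \varphi_k(U_\fa fU_\fb^*)=\delta_{\fa,\fb}\,N(\fa)^{-k}\varphi_k(f), \]
with $N(\fa)^{-\infty}=\delta_{\fa,(1)}$. By proposition \ref{descent} it suffices to show that the points $x$ with $\varphi_k(C_x)\subset\Q$ for all these $k$ are dense in $X$.

Consider the linear forms $t_{i,g,\fa}(x)=x_i(\fa g\omega)$, with $g\in G/G_i$, which we call variables. They are evaluations at distinct points of $\bigsqcup_iY/G_i$, and hence linearly independent. For a monomial $m$ in the variables, let $\fc m$ be its shift, obtained by multiplying all the ideal indices by $\fc$. We have to make rational all the variables, which takes care of $k=\infty$, and all the continuous polynomials
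\[ F_{k,m}=\zeta_K(k)^{-1}\sum_{\fc\in I_K}N(\fc)^{-k}\,\fc m\qquad(2\leq k<\infty,\ m\neq1). \]
In view of lemma \ref{rational}, the next statement finishes the proof of theorem \ref{ThmB}.

\begin{proposition}
Every non-trivial finite real linear combination $F$ of the variables and the $F_{k,m}$ is non-degenerate on $X$.
\end{proposition}
\begin{proof}
Let $\lambda_{k,m}$ be the coefficient of $F_{k,m}$. If all $\lambda_{k,m}$ vanish, then $F$ is a non-zero linear form and has no critical points. Otherwise let $\mathcal M$ be the finite set of monomials $m$ with some $\lambda_{k,m}\neq0$, and expand $F$ as a series of monomials. Its coefficients are absolutely summable. Each variable occurs in only finitely many terms, because $t_{i,g,\fa}$ can occur in $\fc m$ only if $\fc\mid\fa$. So each formal derivative $\partial F/\partial t$ is a polynomial in finitely many variables. The differential $dF_x$ is a finite atomic signed measure on $\bigsqcup_iY/G_i$ with masses $(\partial F/\partial t)(x)$. Hence all these polynomials vanish at a critical point.

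Choose $m\in\mathcal M$ which is not a shift of another element of $\mathcal M$. Let $\fp$ divide none of the ideals occurring in $\mathcal M$. If $\fp m=\fc m'$ with $m'\in\mathcal M$, then $\fp\mid\fc$, whence $m'=m$ and $\fc=\fp$. Thus for almost all $\fp$ the coefficient of $\fp m$ in $F$ is
\[ \sum_k\lambda_{k,m}\,\zeta_K(k)^{-1}N(\fp)^{-k}\neq0 . \]
It follows that infinitely many of the polynomials $\partial F/\partial t$ are non-zero. A given variable occurs in only finitely many of them. For every $r$ we can therefore select $r$ non-zero ones in pairwise disjoint sets of variables.

If $n$ variables are involved altogether, the common zero set of these polynomials in $\R^n$ has dimension at most $n-r$. The variables define a surjective linear map $X\to\R^n$, whose restriction to a submanifold of codimension $d$ has rank at least $n-d$. If the submanifold consists of critical points, we get $d\geq r$. As $r$ is arbitrary, $d$ cannot be finite.
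\end{proof}

\subsection{The undeformed endomotive}
We can now explain why $\mathcal E_K$ had to be deformed.

\begin{proposition}\label{fails}
If $\mathcal E_K$ is arithmetic at $\beta<\infty$, then $\beta$ is an integer $k\geq2$, and $L(k,\chi)/\zeta_K(k)\in K$ for every quadratic character $\chi$. This is impossible if $K$ is totally real.
\end{proposition}
\begin{proof}
The first claim follows from theorem \ref{ThmB}. If $\chi$ belongs to $K(\sqrt\alpha)$, then $\sqrt\alpha f_\chi\in E_K$, and the second claim follows from \eqref{intertwine} and \eqref{fchi}.

Let $K$ be totally real, of discriminant $d_K$, and let $(-1)^k\alpha$ be totally positive. By the theorem of Siegel and Klingen \cite{Si}, $L(1-k,\chi)$ is rational. The conductor of $\chi$ is $(\alpha)$ times the square of a fractional ideal, so the functional equation gives
\[ L(k,\chi)\in\Q^\times\cdot\pi^{k[K:\Q]}\,|d_K\,N_{K/\Q}(\alpha)|^{1/2}. \]
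Hence $\sqrt{N_{K/\Q}(\alpha\alpha')}\in K$ for any two such non-squares $\alpha,\alpha'$. By weak approximation we can give this norm odd valuation at a prime which splits completely in $K$, a contradiction.
\end{proof}

\part{Explicit generators}
\noindent
We first compute the Galois action on the numbers \eqref{eta}. We then show that every character of $G$ arises from them, which by lemma \ref{basic} is what is needed to span $\mathcal E_K$. Finally we transport the result to positive temperature.

\subsection*{Notations and Conventions}
We write $G_F$ for the absolute Galois group of a number field $F$, and $c=c(g)$ for the value of the cyclotomic character at $g$. For a finite extension $L/F$, the corestriction of a character of $G_L$ is its composition with the transfer $G_F^{ab}\to G_L^{ab}$. By class field theory this corresponds to restricting idele class characters from $L$ to $F$.

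\section{Kronecker's resolvents}
\noindent
Call a family $\alpha=(\alpha_r)_{r\in\Lambda_n}$ of non-zero algebraic numbers \textbf{rational} if $g\alpha_r=\alpha_{c^{-1}r}$ for all $g\in G_K$. Since $gz_r=z_{c^{-1}r}$, the families $(P(z_r))$ are rational. Let $d_r$ be the order of $r$, choose roots $\gamma_r$ with $\gamma_r^{d_r}=\alpha_r$, and put
\[ R_j=\prod_{r\in\Lambda_n}\gamma_r^{d_r\{jr\}}\quad(j\in\Z/n\Z),\qquad\eta(t)=\sum_{j}R_j\,\ee(jt)\quad(t\in\Lambda_n). \]
For $\alpha_r=P(z_r)$ and principal roots this is \eqref{eta}. Given $g\in G_K$, write $g\gamma_r=\ee(m_r/d_r)\gamma_{c^{-1}r}$ with $m_r\in\Z$, and set
\[ \psi_\alpha(g)=c^{-1}\sum_rm_r\,r\in\Lambda_n . \]

\begin{lemma}\label{galois}
The map $\psi_\alpha$ is a character which does not depend on the choice of the $\gamma_r$, and
\begin{equation}\label{action}
gR_j=\ee(cj\,\psi_\alpha(g))\,R_{cj},\qquad g(\eta(t))=\eta(t+\psi_\alpha(g)).
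\end{equation}
If $\alpha_r=P(z_r)$, then the conductor of $\psi_\alpha$ divides $n^3\Delta$, and for $\fp\nmid n\Delta$ the value $\psi_\alpha(\fp)$ is the unique solution of \eqref{symbol}.
\end{lemma}
\begin{proof}
The first formula follows by applying $g$ to the product and replacing $r$ by $cr$. The second follows by summation. As $R_1\neq0$, the function $\eta$ has no non-zero period, so $\psi_\alpha$ is a homomorphism. Another choice of roots multiplies $R_j$ by $\ee(js)$ for some $s\in\Lambda_n$. This translates $\eta$ and leaves $\psi_\alpha$ unchanged.

Let $\alpha_r=P(z_r)$. The field generated over $K$ by $\mu_n$ and the $\gamma_r$ is Galois and unramified at the primes $\fp\nmid n\Delta$. If $g$ is the Frobenius element of a prime $\mathfrak P\mid\fp$ of this field, then $c\equiv q\bmod n$ and
\[ \ee(q\,\psi_\alpha(g))R_q=gR_1\equiv R_1^q=R_q\prod_r\alpha_r^{\lfloor q\{r\}\rfloor}\pmod{\mathfrak P}. \]
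Since $R_q$ is a unit at $\mathfrak P$, this is \eqref{symbol}. The solution is unique because $q$ is prime to $n$. Finally, for $\fp\mid n\Delta$ the group $1+n^2\fp\OO_\fp$ consists of $n$-th powers by Hensel's lemma, which bounds the conductor.
\end{proof}

\begin{remark}
For $n=2$ the values of $\eta$ are $1\pm\sqrt{P(-1)}$, and \eqref{symbol} is Euler's criterion. For $K=\Q$, $n=3$ and $P=T$ we get $\eta(0)=1+2\cos(2\pi/9)$ and a cubic character of conductor $9$.
\end{remark}

\noindent
Let $\Psi\subset\Hom(G,\Q/\Z)$ be the set of characters which arise from pairs $(n,P)$.

\begin{lemma}\label{cores}
The set $\Psi$ is a group. For every $d$ it contains the corestrictions of all characters $G_{K(\mu_d)}\to\Lambda_d$.
\end{lemma}
\begin{proof}
By Lagrange interpolation every rational family has the form $(P(z_r))$ with $P\in K[T]$. Multiplying $P$ by the $n$-th power of a suitable positive integer makes it integral and does not change $\psi_\alpha$. So $\Psi$ is the set of all $\psi_\alpha$. A family can be extended by ones to any larger $\Lambda_{n'}$, and $\psi_{\alpha\alpha'}=\psi_\alpha+\psi_{\alpha'}$. Hence $\Psi$ is a group.

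Let $L=K(\mu_d)$ and $\kappa:G_L\to\Lambda_d$. By Kummer theory there is $\gamma\neq0$ with $h\gamma=\ee(\kappa(h))\gamma$ for $h\in G_L$. For $b\in\Gal(L/K)\subset(\Z/d\Z)^\times$ choose a lift $g_b\in G_K$. Put $\gamma_r=g_b\gamma$ for $r=b^{-1}/d$, and $\gamma_r=1$ for all other $r\in\Lambda_d$. The family $\alpha_r=\gamma_r^{d_r}$ is rational. Write $gg_b=g_{cb}h_b$ with $h_b\in G_L$. For $r=b^{-1}/d$ we find $m_r/d=cb\,\kappa(h_b)$. Therefore $\psi_\alpha(g)=\sum_b\kappa(h_b)$, which is the value of $\kappa$ on the transfer of $g$.
\end{proof}

\section{Proof of Theorem \ref{ThmC}}

\subsection{Step One}
We show that $\Psi$ contains every character. The first lemma is a cohomological form of the argument behind the generic cyclic extensions of \cite{Sa}.

\begin{lemma}\label{onto}
Let $F$ be a number field, $d$ a power of a prime $p$, and $L=F(\mu_d)$. If $p=2$, assume that $4\mid d$ and $\sqrt{-1}\in F$. Then the corestriction $\Hom(G_L,\Lambda_d)\to\Hom(G_F,\Lambda_d)$ is surjective.
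\end{lemma}
\begin{proof}
Let $\Gamma=\Gal(L/F)\subset(\Z/d\Z)^\times$ have order $s$. By our assumptions its preimage in $(\Z/pd\Z)^\times$ is cyclic of order $ps$. If the integer $\ell$ generates this preimage, then $\ell^s-1=ud$ with $u$ prime to $p$.

Let $M$ be the group of families $(x_j)_{j\in\Gamma}$ in $\overline F^\times$, written additively, with the action $(gx)_{cj}=g(x_j)$. It is induced from $G_L$, so $H^1(G_F,M)=0$ by Shapiro's lemma and Hilbert's theorem 90. The shift $(Tx)_j=x_{\ell j}$ commutes with $G_F$, and
\[ (\ell-T)\Phi=ud,\qquad\text{where }\ \Phi=\sum_{i=0}^{s-1}\ell^iT^{s-1-i}. \]
The kernel of $\ell-T$ on $M[d]$ consists of the families $(\ee(jt))_j$ with $t\in\Lambda_d$. They are fixed by $G_F$, and we identify this kernel with $\Lambda_d$. Thus $\Phi$ gives an equivariant map $M[d]\to\Lambda_d$. The module $M[d]$ is induced from the trivial $G_L$-module $\Lambda_d$. By Frobenius reciprocity and Shapiro's lemma, $\Phi$ induces a multiple of the corestriction on $H^1$.

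Now let $\psi:G_F\to\Lambda_d$ be given. There is $\lambda\in M$ with $\psi(g)=g\lambda-\lambda$. The element $a=(\ell-T)\lambda$ is invariant. Choose $b\in M$ with $db=a$, so that $g\mapsto gb-b$ is a cocycle in $M[d]$. The element $\Phi b-u\lambda$ is killed by both $d$ and $\ell-T$, and hence it is invariant. Therefore $\Phi(gb-b)=u\psi(g)$. So $u\psi$ is a corestriction, and so is $\psi$.
\end{proof}

\noindent
For the prime $2$ we also need a standard consequence of Chevalley's theorem \cite{Ch}, which states that every subgroup of finite index in the unit group of a number field contains a congruence subgroup.

\begin{lemma}\label{extend}
Let $K'/K$ be a quadratic extension. An idele class character $\chi$ of $K$ of finite order which is trivial at all infinite places extends to an idele class character of $K'$ of finite order.
\end{lemma}
\begin{proof}
Let $V_m\subset\widehat\OO_{K'}^\times$ consist of the elements congruent to $1$ modulo the integer $m$, and put $D_m=V_m\cap\OO_{K'}^\times$. Fix $m\geq3$ divisible by the conductor of $\chi$. By Chevalley's theorem there is a multiple $m'$ of $m$ with $D_{m'}\subset D_m^2$. It suffices to show that $\chi(x)=1$ for every idele $x$ of $K$ whose finite part is $aw$ with $a\in K'^\times$ and $w\in V_{m'}$. Indeed, $\chi$ then factors through a subgroup of the finite ray class group of $K'$ modulo $m'$, and so it extends.

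Denote the conjugation of $K'/K$ by a bar. We have $a/\bar a=\bar w/w\in D_{m'}$, so $a/\bar a=\varepsilon^2$ with $\varepsilon\in D_m$. Then $(\varepsilon\bar\varepsilon)^2=1$, and $\varepsilon\bar\varepsilon=1$ because $-1\notin D_m$. Hence $a/\varepsilon\in K^\times$. The finite part of $x$ is the product of $a/\varepsilon$ and the element $\varepsilon w$ of $\okhat^\times$, which is congruent to $1$ modulo $m$. Thus $\chi(x)=1$.
\end{proof}

\begin{proposition}\label{all}
We have $\Psi=\Hom(G,\Q/\Z)$.
\end{proposition}
\begin{proof}
It is enough to treat a character $\psi$ of $p$-power order. If $p$ is odd or $\sqrt{-1}\in K$, lemmas \ref{cores} and \ref{onto} apply directly. Otherwise $p=2$, and we put $K'=K(\sqrt{-1})$. By lemma \ref{cores} with $d=2$, all quadratic characters lie in $\Psi$. Adding one with suitable signs, we may assume that $\psi$ is trivial at the infinite places. By lemma \ref{extend}, $\psi$ is the corestriction of a character $\psi'$ of $G_{K'}$, which we may replace by its $2$-primary part. By lemma \ref{onto}, $\psi'$ is the corestriction of a character $G_{K(\mu_d)}\to\Lambda_d$, where $d$ is a large power of $2$. Corestriction is transitive, so lemma \ref{cores} gives $\psi\in\Psi$.
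\end{proof}

\subsection{Step Two}
The assertions of theorem \ref{ThmC} about $\psi$ are contained in lemma \ref{galois}. Put $\chi=\ee\circ\psi$. By \eqref{fchi},
\[ \vartheta_{n,P,t}=\sum_{j=1}^nR_j\,\ee(jt)\,f_\chi^{\,j}. \]
This function is locally constant. It vanishes where $f_\chi$ does, and it equals $\eta(t+s)$ where $f_\chi=\ee(s)$. By \eqref{action} it is $K^{ab}$-valued and equivariant, so it lies in $E_K$.

Since $R_1\neq0$, Fourier inversion in $t$ shows that $f_\chi$ is a complex linear combination of the $\vartheta_{n,P,t}$. By proposition \ref{all} and lemma \ref{basic}, the elements $U_\fa\vartheta_{n,P,t}U_\fb^*$ span $\mathcal H=\mathcal E_K\otimes_K\C$ over $\C$. Hence they span $\mathcal E_K$ over $K$.

If the conductor of $\psi$ divides $\ff$, then $\eta(t)\in K_\ff$ by \eqref{action}. Under the identification of $K_\ff\otimes_K\C$ with the functions on $\Gal(K_\ff/K)$, the number $\eta(t)$ becomes $\sum_jR_j\ee(jt)\chi^j$. By the same argument the complex span of these elements contains every character of $\Gal(K_\ff/K)$. This proves the last assertion. \qed

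\section{Proof of Theorem \ref{ThmD}}
\noindent
We conjugate $W_k$ into an operator with diagonal $(1,0,0,\dots)$. For finite matrices such similarities exist by a theorem of Fillmore \cite{Fi}. Here the similarity has to lie in $A_K$, and the entries off the diagonal have to be controlled as well.

For $j\geq1$ let $I_j$ be the monoid generated by the primes with $2^j\leq N(\fp)<2^{j+1}$, and let $Q_j$ be the product of the projections $1-U_\fp U_\fp^*$ over these primes. Put
\begin{equation}\label{S}
X_j=\sum_{(1)\neq\fa\in I_j}\frac{N(\fa)}{N(\fa)^k-1}\,U_\fa Q_j,\qquad
Z_j=\sum_{(1)\neq\fa\in I_j}\frac{Q_jU_\fa^*}{N(\fa)},\qquad
S=\prod_{j\geq1}(1+X_j)(1+Z_j).
\end{equation}
For $\fa,\fb\in I_j$ we have $Q_jU_\fb^*U_\fa Q_j=\delta_{\fa,\fb}Q_j$. Hence $X_j^2=Z_j^2=0$, and
\[ \|X_j\|^2,\ \|Z_j\|^2\leq4\sum_{N(\fa)\geq2^j}N(\fa)^{-2}=O(2^{-j}). \]
So the product converges in norm to an invertible $G$-invariant element.

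The space $\ell^2(I_K)$ is the tensor product of the spaces $\ell^2(I_j)$ with respect to the vectors $e=\epsilon_1$. The operators $\pi(X_j)$ and $\pi(Z_j)$ act on the $j$-th factor only. On this factor let $D$ be the diagonal operator with entries $N(\fa)^{-k}$, and let $\zeta_j\in\Q$ be its trace. Then $W_k$ is the tensor product of the operators $D/\zeta_j$. Define
\[ v=\sum_{(1)\neq\fa\in I_j}N(\fa)^{1-k}\epsilon_\fa,\qquad w=\sum_{(1)\neq\fa\in I_j}N(\fa)^{-1}\epsilon_\fa . \]
In matrix notation, and omitting $\pi$, we have $(1-X_j)D(1+X_j)=D-ve^T$, $Z_j=ew^T$ and $w^Tv=\zeta_j-1$. Consequently the conjugate of $D$ by $(1+X_j)(1+Z_j)$ is
\[
\widetilde D_j=(1-ew^T)(D-ve^T)(1+ew^T)=D-v(e+w)^T+e(\zeta_jw-Dw)^T+(\zeta_j-1)ee^T .
\]
Its entries are rational, and its diagonal is $(\zeta_j,0,0,\dots)$. The entries of $\pi(S)^{-1}W_k\pi(S)$ are the products of the corresponding entries of the matrices $\widetilde D_j/\zeta_j$. Writing $\fc_j$ for the component of $\fc$ in $I_j$, we obtain
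\begin{equation}\label{trace}
\varphi_k(S\,U_\fa fU_\fb^*\,S^{-1})=\sum_{\fc\in I_K}f(\fc\omega)\prod_j\zeta_j^{-1}\widetilde D_j(\fb_j\fc_j,\fa_j\fc_j).
\end{equation}
In particular $\varphi_k(SfS^{-1})=f(\omega)$ for all $f\in C(Y)$. Taking $f=\tau_g(\vartheta_{n,P,t})$ gives the second assertion of the theorem.

Now let $f$ be locally constant and $\Q$-valued. For $\fc_j\neq(1)$ we have
\[ \widetilde D_j(\fb_j\fc_j,\fa_j\fc_j)=\big(\delta_{\fa_j,\fb_j}N(\fa_j)^{-k}-N(\fb_j)^{1-k}N(\fa_j)^{-1}\big)\,N(\fc_j)^{-k}, \]
which vanishes if $\fa_j=\fb_j$. So only ideals $\fc$ composed of a fixed finite set of primes contribute to \eqref{trace}. By lemma \ref{basic} and \eqref{fchi} there is an integer $m\geq1$ such that $f(\fc\omega)$ does not change when an exponent of $\fc$ which is at least $m$ is increased by $m$. Thus \eqref{trace} is a finite rational combination of products of convergent geometric series with rational ratios, and it is rational. Proposition \ref{descent}, applied to $\mathcal R=S\mathcal H_\Q S^{-1}$, shows that $S\mathcal E_KS^{-1}$ is arithmetic at $k$. \qed

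\section{Outlook}
\noindent
Two questions are left open by our methods.
\begin{itemize}
\item We expect that the undeformed endomotive is never arithmetic at a finite $\beta$. If $K$ has a complex place, we have proved this only for non-integral $\beta$. By proposition \ref{fails} it would suffice to find, for each $k\geq2$, one quadratic character with $L(k,\chi)/\zeta_K(k)\notin K$. These $L$-values are not critical.
\item Theorem \ref{ThmC} gives a spanning set with many repetitions. Is there a natural choice of $P$ for each ray class character, preferably one for which the resulting elements generate the integral model of \cite{Y2}?
\end{itemize}

\end{document}
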